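\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{The Higher Order Schwarzian Derivative and Chaotic Behavior of Real Polynomials: A Sharp Sufficient Condition on the Three Leading Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a real polynomial of degree $d\ge3$, the sign of the Schwarzian derivative of order $d-2$ is governed by a Hankel determinant of order $2$ in the three leading coefficients. This sign has been proposed as a criterion for chaos. We show that the sign is not enough, and we find the size of the determinant that is. Bring the polynomial to the form $\pm(x^d-cx^{d-2}+\cdots)$ by an affine conjugacy, so that $-c$ is a normalization of the determinant. If no critical point escapes to infinity, then $c\le d$. We prove that in this case
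$$c\ge d-(4\log2-1)+\eta,\qquad \eta>0,$$
forces the topological entropy on the real line to be at least $\log d+10\log\eta-C$, with $C$ an absolute constant. The number $4\log 2-1$ is best possible: there are polynomials of zero entropy with $c=d-(4\log2-1)+O(1/d)$. When the critical points are also real, the explicit condition $c\ge d-1/20$ gives entropy at least $\log2$ in every degree.
\end{abstract}

\section{Introduction}
We start with two definitions.

\begin{defn}
For $n\ge1$, the $n$-th Schwarzian derivative of a smooth function $f$ is
$$\mathcal S_nf=\frac{f^{(n+2)}}{f^{(n)}}-\frac{n+2}{n+1}\left(\frac{f^{(n+1)}}{f^{(n)}}\right)^2 .$$
For $n=1$ it is the classical Schwarzian derivative.
\end{defn}

\begin{defn}
Let $P$ be a real polynomial of degree $d\ge3$. Its entropy $h(P)$ is the topological entropy of $P$ on the compact set of real points with bounded orbit. We call $P$ chaotic if $h(P)>0$. We call $P$ non-escaping if every critical point of $P$, real or not, has a bounded orbit.
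\end{defn}

We use the following properties of entropy \cite{ALM,Ru}. They are usually stated for maps of a compact interval, and they apply to $P$ because truncating $P$ at a large level does not change its entropy.
\begin{enumerate}
\item We have $0\le h(P)\le\log d$. Moreover, $h(P)>0$ if and only if $P$ has a real periodic point whose period is not a power of $2$. In that case $P$ is chaotic in the sense of Li and Yorke.
\item Take a finite non-empty family of non-degenerate compact intervals with disjoint interiors. If the image of each member contains at least $M$ members, then $h(P)\ge\log M$.
\end{enumerate}

Now write
\begin{equation}\label{P}
P(x)=a_1x^d+a_2x^{d-1}+a_3x^{d-2}+\cdots+a_{d+1},\qquad a_1\ne0 .
\end{equation}
The Hankel determinant of order $2$ of the binomially weighted coefficients is
$$H(P)=\begin{vmatrix}a_1&a_2/d\\ a_2/d&a_3/\binom d2\end{vmatrix}
=-\frac{(d-1)a_2^2-2d\,a_1a_3}{d^2(d-1)} .$$
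Put $\bar x=-a_2/(da_1)$. The change of variable $z=|a_1|^{1/(d-1)}(x-\bar x)$ conjugates $P$ to its \emph{normal form}
\begin{equation}\label{normal}
f(z)=\pm\left(z^d-cz^{d-2}+\cdots\right),\qquad
c=-\binom d2|a_1|^{-\frac{2d-4}{d-1}}H(P).
\end{equation}
The monic Chebyshev polynomial, defined by $T_d(2\cos\theta)=2\cos d\theta$, has $c=d$. We measure the distance from this value by the \emph{defect}
$$\Delta=\Delta(P)=d-c .$$
It depends only on $d,a_1,a_2,a_3$, and it is invariant under real affine conjugacy.

Hac\i bekiro\u{g}lu, \c{C}a\u{g}lar and Polato\u{g}lu \cite{HCP} computed $\mathcal S_{d-2}P$. They proposed that its negativity, expressed as an inequality between $a_2^2$ and $a_1a_3$, is a condition for chaos which is essentially independent of the degree. Negative Schwarzian derivative does restrict the attracting cycles \cite{Si}, but it does not produce chaos, and Theorem \ref{example} below gives counterexamples to the sufficiency of their condition. Later work has gone in other directions. Kozlovski and Sands \cite{KS} use a different family of higher Schwarzian derivatives to control distortion. Zhang \cite{Zh} studies hyperbolic invariant sets in families $ag$, under hypotheses on the real zeros of $g$. Milnor and Tresser \cite{MT} and Bruin and van Strien \cite{BS} describe the level sets of entropy for polynomials with real critical points in a fixed degree. We know of no earlier valid criterion for chaos in arbitrary degree in terms of the three leading coefficients.

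Such a criterion does exist for non-escaping polynomials, and we determine its asymptotically sharp form. Let
$$\Delta_*=4\log2-1=1.7725\ldots$$
If $P$ is non-escaping and $\Delta(P)\le\Delta_*-\eta$, then $h(P)\ge\log d+10\log\eta-C$ (Theorem \ref{main}). On the other hand, zero entropy occurs with $\Delta(P)=\Delta_*+O(1/d)$ (Theorem \ref{example}). So for large $d$ the entropy guaranteed by the three coefficients jumps at $\Delta_*$ from $0$ to within a constant of its maximum $\log d$. For real critical points, Theorem \ref{explicit} gives a numerical criterion valid in every degree.

The inequality $\Delta\ge0$ is the classical bound on the first coefficient of a function univalent outside the unit disc. For other extremal properties of $T_d$ among non-escaping polynomials, see \cite{Bu}. Our proof reads $\Delta/d$ as the half-plane capacity \cite{La} of the filled Julia set, and bounds it below by a logarithmic integral against the semicircle law. The form of this bound is modelled on the sum rule of Killip and Simon \cite{KiS}, although we do not use their theorem. Moving the critical values of a polynomial, as we do in Lemma \ref{flow}, is a known method in extremal problems; see for instance \cite{Er}.

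\section{Main Results}
Throughout, $P$ is given by \eqref{P} and $f$ is its normal form. We first record what the sign of the Hankel determinant says.

\begin{thm}\label{schwarz}
Let $u=x-\bar x$ and $k=-H(P)/a_1^2$. Then
$$\mathcal S_{d-2}P(x)=-\frac{2}{(u^2-k)^2}\left(\frac{d+1}{d-1}\,u^2+k\right).$$
Hence $\mathcal S_{d-2}P$ is negative wherever it is defined if and only if $H(P)\le0$, that is, $c\ge0$.
\end{thm}

\begin{proof}
We have $P^{(d-2)}(x)=\frac12d!\,a_1(u^2-k)$. Therefore
$$\mathcal S_{d-2}P=\frac{2}{u^2-k}-\frac d{d-1}\cdot\frac{4u^2}{(u^2-k)^2},$$
which is the stated expression.
\end{proof}

With $n=d-2$ the condition reads $a_2^2\ge\frac{2n+4}{n+1}a_1a_3$. This corrects the factor $\frac{2n+4}{2n+3}$ given in \cite{HCP}.

No condition on $a_1,a_2,a_3$ alone can force chaos. To see this, add to $P$ a large constant $t$ with the sign of $a_1$. The bounded orbits of $P+t$ lie in $|x|=O(|t|^{1/d})$, so along them $P(x)=-t+O(|t|^{1/d})$. For even $d$ this has no real solution. For odd $d$ it confines the orbits to one ray on which $P$ is monotone. In both cases $h(P+t)=0$. Some control of the critical orbits or values is therefore needed. The next theorem shows that even for non-escaping polynomials $c$ has to be close to $d$.

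\begin{thm}\label{example}
For $d\ge4$ and either choice of sign, let
$$P_d(x)=1+\tfrac14(x-1)\bigl(2\pm T_{d-1}(2x)\bigr).$$
Then $P_d$ is non-escaping, its critical points are real, $h(P_d)=0$, and
$$\Delta(P_d)=d-16^{-1/(d-1)}\,\frac{(d-1)(d+2)}d=\Delta_*+O(1/d).$$
\end{thm}

\begin{proof}
On $[-1,1]$ we have $0\le2\pm T_{d-1}(2x)\le4$, so $x\le P_d(x)\le1$ there. In particular this interval is invariant. All $d$ zeros of $P_d-1$ lie in it, and by Rolle's theorem so do all the critical points. Thus $P_d$ is non-escaping.

An orbit in $[-1,1]$ is non-decreasing, so it is periodic only if it is fixed. On each of the two complementary rays $P_d$ is monotone, and it sends the endpoint into $[-1,1]$. So the image of a ray meets only one ray: the same one if $P_d$ increases there, and the other one if it decreases. A periodic orbit outside $[-1,1]$ therefore either stays in a ray where $P_d$ increases, or alternates between two rays where $P_d$ decreases. Its period is at most $2$. By Property 1, $h(P_d)=0$.

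Finally, $a_1=\pm2^{d-3}$, $a_2=-a_1$ and $a_3=-(d-1)a_1/4$. By \eqref{normal},
$$c=4^{\frac{d-3}{d-1}}\left(\frac{d-1}{2d}+\frac{d-1}4\right)=16^{-1/(d-1)}\,\frac{(d-1)(d+2)}d .$$
Expanding $16^{-1/(d-1)}=1-(4\log2)/d+O(d^{-2})$ gives the last assertion.
\end{proof}

Since $a_1a_3<0$, these polynomials satisfy all the coefficient inequalities proposed in \cite{HCP}.

We turn to the sufficient condition. Assume that $f$ is non-escaping, and let $K\subset\C$ be the set of points with bounded orbit. By B\"ottcher's theorem \cite[\S9]{Mi} there is a conformal map $\psi(w)=w+b_0+b_1/w+\cdots$ of $\{|w|>1\}$ onto $\C\setminus K$, with real coefficients, such that $f(\psi(w))=\psi(\pm w^d)$. Comparing the coefficients of $w^{d-1}$ and $w^{d-2}$ gives $b_0=0$ and $b_1=c/d$.

The Green function $G$ of $K$ equals $\log|\psi^{-1}|$ off $K$ and $0$ on $K$. It satisfies $G\circ f=dG$. A univalent function $w+O(1/w)$ on $\{|w|>1\}$ omits only points of modulus at most $2$ \cite{Po}. Applied to $\psi(rw)/r$ for $r\ge1$, this gives the first of the inequalities
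\begin{equation}\label{growth}
|z|\le2e^{G(z)},\qquad G(z)\le\log(|z|+2).
\end{equation}
The second holds because $K$ has capacity $1$, so that $G$ is the logarithmic potential of a probability measure on $K\subset\{|z|\le2\}$ \cite{Ra}.

Define $\Psi(w+1/w)=\psi(w)$. Then $\Psi$ maps $\C\setminus[-2,2]$ conformally onto $\C\setminus K$. Let $g$ be its inverse. We have $G=G_0\circ g$, where $G_0$ is the Green function of $[-2,2]$. Let $\HH$ be the upper half-plane. On $\overline\HH$ put $v=\im g$ off $K$ and $v=0$ on $K$, and write $z=x+iy$.

\begin{lem}\label{cap}
There is a positive measure $\mu$ on $[-2,2]$, of mass $\varepsilon=\Delta/d$, such that
\begin{equation}\label{herglotz}
\Psi(\zeta)=\zeta+\int\frac{d\mu(t)}{t-\zeta}.
\end{equation}
In particular $\Delta\ge0$, and $K\cap\R$ is an interval $[\alpha,\beta]\subset[-2,2]$. Moreover $0\le v(z)\le y$, and
\begin{equation}\label{mean}
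\int_\R\bigl(y-v(x+iy)\bigr)\,dx\le\frac{\pi\Delta}d\qquad(y>0).
\end{equation}
\end{lem}

\begin{proof}
The map $\Psi$ is univalent and commutes with conjugation, so it is real only on the real axis. At infinity, $\Psi(\zeta)=\zeta-\varepsilon/\zeta+O(\zeta^{-2})$. Hence $\Psi(\HH)\subset\HH$, and \eqref{herglotz} is its Nevanlinna representation. The set $\R\setminus K$ is the image of the two rays $\R\setminus[-2,2]$, which gives the statement on $K\cap\R$. Also $\im\Psi(\zeta)\ge\im\zeta$ in $\HH$, which gives $v\le y$.

The function $v$ is continuous, non-negative, and harmonic where it is positive. So $u=y-v$ is a bounded, continuous, non-negative superharmonic function in $\HH$. It dominates its Poisson integral from any horizontal line:
$$u\bigl(i(y+s)\bigr)\ge\frac1\pi\int_\R\frac{s\,u(x+iy)}{x^2+s^2}\,dx\qquad(s>0).$$
Since $g(z)=z+\varepsilon/z+O(z^{-2})$, the left side is $\varepsilon/s+O(s^{-2})$. Multiply by $s$ and let $s\to\infty$. Monotone convergence gives \eqref{mean}.
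\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{standing}
f\text{ is non-escaping},\qquad\Delta\le2,\qquad0<\tau\le\tau_0,\qquad d\ge\tau^{-9}.
\end{equation}
Here $\tau_0$ is a sufficiently small absolute constant, so $d$ is large. The letters $C,C_1,C_2,\ldots$ and the $O$ symbols denote absolute constants. We put $V=[-2+\tau,2-\tau]$.

\begin{lem}\label{compare}
Let $x_0\in V$ and $\rho=(4-x_0^2)^{-1/2}$. If $|x-x_0|\le d^{-1/3}$ and $0\le y\le d^{-1/3}$, then
\begin{equation}\label{two}
(1-C_1\tau)\rho\,v(z)-d^{-2}\le G(z)\le(1+C_1\tau)\rho\,y+d^{-2}.
\end{equation}
\end{lem}

\begin{proof}
We first show that $G$ is very small on the real axis near $x_0$. Let $\gamma=(2/d)^{1/2}$, so that $\varepsilon\le\gamma^2$, and let $D=\dist(\zeta,[-2,2])$. By \eqref{herglotz},
\begin{equation}\label{near}
|\Psi(\zeta)-\zeta|\le\varepsilon/D,\qquad|\Psi'(\zeta)-1|\le\varepsilon/D^2 .
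\end{equation}
Koebe's quarter theorem, applied to $\Psi$ and to $g$, gives
\begin{equation}\label{koebe}
\tfrac14D|\Psi'(\zeta)|\le\dist(\Psi(\zeta),K)\le4D|\Psi'(\zeta)| .
\end{equation}
For $x\in[-2,2]$ take $\zeta=x+i\gamma$. Then $|\Psi(\zeta)-x|\le2\gamma$ and $|\Psi'(\zeta)|\le2$, so $\dist(x,K)\le10\gamma$.

Suppose that $\beta<x\le2$, and put $q(x)=g(x)-2>0$. The left inequality in \eqref{koebe} gives $q'(x)\ge q(x)/(40\gamma)$. By \eqref{near}, $\Psi(2+\gamma)\ge2$, so $q(2)\le\gamma\le1$. Hence $q(x)\le e^{-(2-x)/(40\gamma)}$. Now $G(x)=G_0(2+q(x))\le\sqrt{q(x)}$. The same argument applies to the left of $\alpha$, and $G=0$ on $[\alpha,\beta]$. Thus
\begin{equation}\label{base}
G(x)\le e^{-(2-|x|)/(80\gamma)}\qquad(-2\le x\le2).
\end{equation}

Consider the rectangle
$$\Pi=\{|x-x_0|<d^{-1/4},\ 0<y<Y\},\qquad Y=d^{-1/3}.$$
Since $d^{-1/4}\le\tau^2$, we have $2-|x|\ge\tau/2\ge d^{-1/9}/2$ on its base. So \eqref{base} gives $G\le d^{-3}$ there, while $v=0$.

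Let $z$ be on the top side. On the disc $|\zeta-z|\le Y/2$ we have $|\Psi(\zeta)-\zeta|\le2\varepsilon/Y<Y/2$. By Rouch\'e's theorem, $\Psi$ takes the value $z$ in this disc. Hence $z\notin K$ and $|g(z)-x_0|\le2\tau^2$. Since $4-x_0^2\ge2\tau$, for $\zeta\in\HH$ with $|\zeta-x_0|\le2\tau^2$ we have
$$\frac{\partial G_0}{\partial(\im\zeta)}=\re\,(4-\zeta^2)^{-1/2}=(1+O(\tau))\rho .$$
Integrating vertically from the real axis to $g(z)$ gives $G(z)=(1+O(\tau))\rho\,v(z)$ on the top side.

On the two vertical sides, $G\le2$ by \eqref{growth}, and $\rho v\le\tau^{-1/2}Y\le1$. Seen from a point of $\Pi$ with $|x-x_0|\le Y$, these sides have harmonic measure $O(\exp(-d^{1/12}))$, which is at most $d^{-3}$.

The functions
$$G-(1+C_1\tau)\rho y\qquad\text{and}\qquad\max\{0,(1-C_1\tau)\rho v-G\}$$
are continuous on $\overline\Pi$ and subharmonic in $\Pi$. For the second one, note that it vanishes on $K$ and that $v$ and $G$ are harmonic off $K$. If $C_1$ is large enough, both are at most $0$ on the top side. Both are at most $d^{-3}$ on the base and at most $2$ on the vertical sides. The maximum principle gives \eqref{two}.
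\end{proof}

The next lemma shows that a small defect forces large oscillations of $f$ on very short intervals. Put
$$\lambda=\frac1{\tau^2d},\qquad W_x=[x-\lambda,x+\lambda],\qquad\ell(x)=\max\{\tau,|f(W_x)|\},$$
where $|\cdot|$ denotes Lebesgue measure. Let $d\sigma=\frac1{2\pi}\sqrt{4-x^2}\,dx$ be the semicircle law on $[-2,2]$.

\begin{lem}\label{sumrule}
For $x\in V$ we have $f(W_x)\subset[-2-\tau,2+\tau]$. Moreover,
\begin{equation}\label{sum}
\Delta\ge2\int_V\log\frac4{\ell(x)}\,d\sigma(x)-C\tau\log\frac1\tau .
\end{equation}
\end{lem}

\begin{proof}
Fix $x_0\in V$, and write $\ell=\ell(x_0)$ and $\rho=(4-x_0^2)^{-1/2}\ge\frac12$. Since $\lambda\le d^{-1/3}$, the bounds \eqref{two} hold on the closed half-disc $B=\{|z-x_0|\le\lambda,\ y\ge0\}$. On its diameter, \eqref{growth} gives $|f|\le2e^{dG}\le2e^{1/d}\le2+\tau$. This is the first assertion.

Choose an interval $J\subset[-3,3]$ of length $\ell$ containing $f(W_{x_0})$. It has capacity $\ell/4$. So its Green function $G_J$ is $\log(4/\ell)$ plus the logarithmic potential of a probability measure on $J$. With \eqref{growth} this gives
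\begin{align}
G_J(w)&\le G(w)+\log(20/\tau)&&(w\in\C),\label{up}\\
G_J(w)&\ge G(w)+\log\frac4\ell+\log\frac{|w|-3}{|w|+2}&&(|w|>3).\label{low}
\end{align}
The function
$$U(z)=G_J(f(z))-(1+C_1\tau)\rho\,d\,y$$
is subharmonic and vanishes on the diameter of $B$. By \eqref{two} and \eqref{up}, it is at most $2\log(1/\tau)$ on the semicircle. Put $R=8\log(1/\tau)$ and $z_0=x_0+iR/d$. The harmonic measure of the semicircle at $z_0$ is $\frac4\pi\arctan(R\tau^2)\le2R\tau^2$. Hence $U(z_0)\le\tau$.

We claim that
\begin{equation}\label{claim}
d\,G(z_0)\le(1+C_1\tau)\rho R-\log\frac4\ell+2\tau .
\end{equation}
If $d\,G(z_0)\ge R/4$, then $|f(z_0)|\ge\tau^{-2}-2$ by \eqref{growth}. The last term in \eqref{low} is then at least $-\tau$ at $w=f(z_0)$, and \eqref{claim} follows from $U(z_0)\le\tau$. If $d\,G(z_0)<R/4$, then \eqref{claim} follows from $R/4\le\rho R-R/4$ and $R/4\ge\log(4/\tau)\ge\log(4/\ell)$.

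Combine \eqref{claim} with the left inequality in \eqref{two}, use $d\,v(z_0)\le R$, and divide by $\rho$. The result is
$$R-d\,v(x_0+iR/d)\ge\sqrt{4-x_0^2}\,\log\frac4{\ell(x_0)}-C\tau R .$$
Now integrate over $x_0\in V$. By \eqref{mean} with $y=R/d$, the integral of the left side is at most $\pi\Delta$. This proves \eqref{sum}.
\end{proof}

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. If $P$ is a non-escaping real polynomial of degree $d\ge3$, and $\Delta(P)\le\Delta_*-\eta$ with $\eta>0$, then
$$h(P)\ge\log d+10\log\eta-C .$$
\end{thm}

\begin{proof}
Assume \eqref{standing} for the moment. For $\tau\le t\le5$ let
$$E_t=\{x\in V:\ell(x)>t\}.$$
We distinguish two cases.

\emph{Case 1: for some $t$, the set $E_t$ is non-empty and $|E_t\cap f(W_x)|\ge\tau$ for every $x\in E_t$.} Let $X$ be a maximal subset of $E_t$ whose points are at least $2\lambda$ apart. The intervals $W_x$, $x\in X$, have disjoint interiors. Fix $x\in X$ and put $J=f(W_x)$. The points of $E_t\cap J$ at distance more than $3\lambda$ from the ends of $J$ have measure at least $\tau-6\lambda$. Each of them lies within $2\lambda$ of some $x'\in X$, and then $W_{x'}\subset J$. So $J$ contains at least $(\tau-6\lambda)/(4\lambda)$ intervals of the family. Since $\lambda\le\tau^7$, this number is at least $\tau/(5\lambda)$. By Property 2,
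\begin{equation}\label{case1}
e^{h(P)}\ge\tau^3d/5 .
\end{equation}

\emph{Case 2: whenever $E_t$ is non-empty, some $x\in E_t$ has $|E_t\cap f(W_x)|<\tau$.} The interval $J=f(W_x)$ then has length greater than $t$ and lies in $[-2-\tau,2+\tau]$. The density of $\sigma$ is even, decreasing in $|x|$, and at most $1/\pi$. So among the subintervals of $[-2,2]$ of a given length, the one ending at $2$ has the least $\sigma$-measure. It follows that
$$\sigma(J)\ge\sigma\{x:2-x\le t\}-2\tau/\pi .$$
Since $\sigma(E_t)\le1-\sigma(J)+\tau/\pi$, we obtain
$$\sigma(E_t)\le\sigma\{x:2-x>t\}+\tau .$$
This also holds when $E_t$ is empty. As $\tau\le\ell\le5$ on $V$, integration against $dt/t$ gives
$$\int_V\log\frac\ell\tau\,d\sigma=\int_\tau^5\sigma(E_t)\frac{dt}t
\le\int\log\frac{\max\{2-x,\tau\}}\tau\,d\sigma+\tau\log\frac5\tau .$$
With $x=2\cos\theta$ we have $d\sigma=(1-\cos2\theta)\,d\theta/\pi$ on $[0,\pi]$, and $\log(2-x)=-2\sum_{k\ge1}(\cos k\theta)/k$. Hence $\int\log(2-x)\,d\sigma=\frac12$. Replacing $2-x$ by $\max\{2-x,\tau\}$ changes this integral by $O(\tau^{3/2})$, and $\sigma(V)=1-O(\tau^{3/2})$. Therefore
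$$\int_V\log\frac4\ell\,d\sigma=\sigma(V)\log\frac4\tau-\int_V\log\frac\ell\tau\,d\sigma
\ge\log4-\frac12-C\tau\log\frac1\tau .$$
By Lemma \ref{sumrule},
\begin{equation}\label{case2}
\Delta\ge4\log2-1-C_2\tau^{9/10}.
\end{equation}

It remains to choose $\tau$. Under the hypotheses of the theorem, $0\le\Delta<2$ and $\eta<2$. Take $\tau=\kappa\eta^{10/9}$, where the absolute constant $\kappa>0$ is so small that $\tau\le\tau_0$ and $C_2\tau^{9/10}<\eta$. If $d\ge\tau^{-9}$, then \eqref{standing} holds and \eqref{case2} is false. So \eqref{case1} holds, and $e^{h(P)}\ge\tau^9d$. If $d<\tau^{-9}$, the same inequality follows from $h(P)\ge0$. Since $\tau^9=\kappa^9\eta^{10}$, the theorem is proved.
\end{proof}

\begin{cor}\label{threshold}
Let $\Delta_d$ be the infimum of $\Delta(P)$ over the non-escaping real polynomials of degree $d$ that are not chaotic. Then
$$\Delta_*-Cd^{-1/10}\le\Delta_d\le\Delta_*+Cd^{-1}\qquad(d\ge4).$$
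In particular $\Delta_d\to4\log2-1$. Moreover, $\inf_{d\ge3}\Delta_d>0$.
\end{cor}

\begin{proof}
The two bounds follow from Theorems \ref{main} and \ref{example}. For the last statement it now suffices to show that $\Delta_d>0$ for each fixed $d$. Let $f_k$ be non-escaping normal forms of degree $d$, with a common sign, whose defects tend to $0$. By \eqref{herglotz}, the corresponding maps $\Psi_k$ tend to the identity locally uniformly off $[-2,2]$. Since $f_k\circ\Psi_k=\Psi_k\circ(\pm T_d)$ there, $f_k\to\pm T_d$. The second iterate of $\pm T_d$ maps two disjoint compact subintervals of $(-2,2)$ onto $[-2,2]$. For large $k$, the image of each of them under $f_k\circ f_k$ contains both. So $h(f_k)>0$.
\end{proof}

We have not computed the constants in Theorem \ref{main}. When the critical points are real, a different argument gives a numerical condition in every degree. Put
$$y_j=2\cos\frac{j\pi}d,\qquad\omega_j=\frac2d\sin^2\frac{j\pi}d,\qquad R_m=\frac{y_1+\cdots+y_m}m .$$
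The $y_j$, $1\le j\le d-1$, are the critical points of $T_d$, and $T_d(y_j)=2(-1)^j$. The equation $(4-x^2)T_d''-xT_d'+d^2T_d=0$ gives $|T_d''(y_j)|=d/\omega_j$.

\begin{lem}\label{flow}
Let $F(x)=x^d-cx^{d-2}+\cdots$ be a real polynomial with real critical points $\xi_1\ge\cdots\ge\xi_{d-1}$ and critical values in $[-2,2]$. Put $e_j=2-(-1)^jF(\xi_j)\ge0$. Then
$$\sum_{j=1}^{d-1}\omega_je_j\le d-c,$$
and $|\xi_j|\le R_m$ whenever $1\le m\le j\le d-m$.
\end{lem}

\begin{proof}
We may assume that the $\xi_j$ are distinct. Otherwise, separate them slightly while keeping their sum zero, replace $F(x)$ by $s^dF(x/s)$ with $s$ slightly less than $1$, and pass to the limit.

We use the theorem of Douady and Sentenac \cite[Appendix A]{MT}. It states that the critical values define a diffeomorphism from the monic centered real polynomials of degree $d$ with distinct real critical points onto the sequences $(v_j)$ with $(-1)^j(v_j-v_{j+1})>0$. (Here the critical points are taken in decreasing order.) Thus there is a smooth path $F_t$, $0\le t\le1$, of such polynomials with critical values $F(\xi_j)+t(-1)^je_j$. It runs from $F$ to $T_d$.

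We suppress $t$ and denote $d/dt$ by a dot. The polynomial $\dot F$ has degree at most $d-2$, and $\dot F(\xi_j)=(-1)^je_j$. The sign of $F''(\xi_j)$ is $(-1)^{j-1}$. So Lagrange interpolation gives
\begin{equation}\label{loewner}
\dot F(x)=-F'(x)\sum_j\frac{r_j}{x-\xi_j},\qquad r_j=\frac{e_j}{|F''(\xi_j)|}\ge0 .
\end{equation}
The coefficient of $x^{d-2}$ gives $\dot c=d\sum_jr_j$.

Fix $i$. With all sums taken over $j\ne i$, put
$$p=\sum\frac1{\xi_i-\xi_j},\qquad p_2=\sum\frac1{(\xi_i-\xi_j)^2},$$
$$A=\sum\frac{r_j}{\xi_i-\xi_j},\qquad A_2=\sum\frac{r_j}{(\xi_i-\xi_j)^2}.$$
In terms of $u=x-\xi_i$ and $q=(p^2-p_2)/2$, we have
\begin{align*}
F'(x)/F''(\xi_i)&=u+pu^2+qu^3+O(u^4),\\
-\dot F(x)/F''(\xi_i)&=r_i+(r_ip+A)u+(r_iq+pA-A_2)u^2+O(u^3).
\end{align*}
Differentiating $F'(\xi_i)=0$, and then $F''(\xi_i)$, with respect to $t$ gives
\begin{gather}
\dot\xi_i=r_ip+A=\sum_{j\ne i}\frac{r_i+r_j}{\xi_i-\xi_j},\label{move}\\
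\frac d{dt}\log|F''(\xi_i)|=-2(r_iq+pA-A_2)+2p\,\dot\xi_i=r_i(p^2+p_2)+2A_2\ge0 .\label{curv}
\end{gather}
By \eqref{curv}, $|F''(\xi_i)|\le|T_d''(y_i)|=d/\omega_i$ along the whole path. Hence $\dot c\ge\sum\omega_ie_i$, and integration over $[0,1]$ gives the first assertion.

Now sum \eqref{move} over $i\le m$. The terms with $j\le m$ cancel in pairs, and the others are non-negative. So at $t=0$ we have $\xi_1+\cdots+\xi_m\le y_1+\cdots+y_m$, and therefore $\xi_m\le R_m$. In the same way the sum of the $m$ smallest critical points does not increase with $t$, which gives $\xi_{d-m}\ge-R_m$.
\end{proof}

\begin{thm}\label{explicit}
Let $P$ be a real polynomial of degree $d\ge3$ whose critical points $\xi$ are all real and satisfy
\begin{equation}\label{values}
\left|P(\xi)+\frac{a_2}{da_1}\right|\le2|a_1|^{-1/(d-1)} .
\end{equation}
Condition \eqref{values} is automatic if $P$ is non-escaping. If $\Delta(P)\le1/20$, then $h(P)\ge\log2$.
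\end{thm}

\begin{proof}
Write $f=\pm F$ with $F$ monic. Condition \eqref{values} says that the critical values of $F$ lie in $[-2,2]$. For non-escaping $P$ this follows from Lemma \ref{cap}.

First let $d=3$, so that $F(x)=x^3-3a^2x+b$ with $a>0$ and $a^2\ge59/60$. The critical values $b\pm2a^3$ lie in $[-2,2]$. Hence $0.975\le a^3\le1$ and $|b|\le0.05$, and both critical values have modulus at least $1.9$. Also $F(0.1)<-0.1$ and $F(-0.1)>0.1$, so $f$ has a fixed point $x_0$ with $|x_0|\le0.1$. The other solutions of $f(x)=x_0$ are
$$x_\pm=-\tfrac12x_0\pm\sqrt{3a^2-\tfrac34x_0^2},\qquad1.6<|x_\pm|<1.8 .$$
The points $x_-<-a<x_0<a<x_+$ bound four intervals. The image of each contains $[x_-,x_0]$ or $[x_0,x_+]$, and hence two of the four. By Property 2, $h(P)\ge\log2$.

Now let $d\ge4$, and suppose that $h(P)<\log2$. Fix an integer $m$ with $1\le m\le d/2-1$. Call an index $j\in[m,d-m]$ \emph{good} if $(-1)^jF(\xi_j)\ge R_m$, and \emph{bad} otherwise. If $j$ and $j+1$ are both good, then by Lemma \ref{flow}
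$$[\xi_{j+1},\xi_j]\subset[-R_m,R_m]\subset f([\xi_{j+1},\xi_j]).$$
By Property 2, this happens for at most one of the $d-2m$ consecutive pairs. A bad index belongs to at most two pairs, so there are at least $\lceil(d-2m-1)/2\rceil=\lfloor d/2\rfloor-m$ bad indices. Each has $e_j>2-R_m$ and $\omega_j\ge\omega_m$. Lemma \ref{flow} gives
\begin{equation}\label{count}
\Delta\ge\bigl(\lfloor d/2\rfloor-m\bigr)\,\omega_m\,(2-R_m).
\end{equation}

If $d\notin\{4,5,7,11,13\}$, take $m=\lceil d/3\rceil$. Then $\frac2d(\lfloor d/2\rfloor-m)\ge\frac15$. For $d\ge18$ this holds because the left side is at least $(d-7)/(3d)$, and for $d=6,8,9,10,12,14,15,16,17$ it is checked directly. The angle $\varphi=m\pi/d$ lies in $[\pi/3,\pi/2]$, so $\sin^2\varphi\ge3/4$. Comparing the sum defining $R_m$ with an integral gives
$$R_m\le\frac{2\sin\varphi}\varphi\le\frac{3\sqrt3}\pi<1.654 .$$
So \eqref{count} gives $\Delta>\frac15\cdot\frac34\cdot0.346>\frac1{20}$.

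In the five remaining degrees take $m=\lfloor d/2\rfloor-1$. We have the following lower bounds:
$$\begin{array}{c|ccccc}
d&4&5&7&11&13\\ \hline
\omega_m&0.250&0.138&0.174&0.150&0.134\\
2-R_m&0.585&0.381&0.475&0.564&0.588
\end{array}$$
In each column the product exceeds $1/20$. So in all cases \eqref{count} contradicts $\Delta\le1/20$.
\end{proof}

We do not claim that $1/20$ is optimal.

We end by writing the results in terms of the Hankel determinant. By \eqref{normal}, the inequality $\Delta(P)\le\delta$ is
$$\begin{vmatrix}a_1&a_2/d\\ a_2/d&a_3/\binom d2\end{vmatrix}
\le-\frac{2(d-\delta)}{d(d-1)}\,|a_1|^{\frac{2d-4}{d-1}} .$$
For $\delta=d$ it only says that the Schwarzian derivative of order $d-2$ is negative. For non-escaping polynomials it implies chaos in all sufficiently large degrees if $\delta<4\log2-1$, and it fails to imply chaos in all sufficiently large degrees if $\delta>4\log2-1$. If the critical points are also real, $\delta=1/20$ suffices in every degree $d\ge3$.

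\begin{thebibliography}{99}\footnotesize

\bibitem{ALM} Ll. Alsed\`a, J. Llibre and M. Misiurewicz, \emph{Combinatorial Dynamics and Entropy in Dimension One}, 2nd ed., World Scientific, 2000.

\bibitem{BS} H. Bruin and S. van Strien, Monotonicity of entropy for real multimodal maps, \emph{J. Amer. Math. Soc.} 28 (2015), 1--61.

\bibitem{Bu} X. Buff, On the Bieberbach conjecture and holomorphic dynamics, \emph{Proc. Amer. Math. Soc.} 131 (2003), 755--759.

\bibitem{Er} A. Eremenko, A Markov-type inequality for arbitrary plane continua, \emph{Proc. Amer. Math. Soc.} 135 (2007); arXiv:math/0606745.

\bibitem{HCP} G. Hac\i bekiro\u{g}lu, M. \c{C}a\u{g}lar and Y. Polato\u{g}lu, The higher order Schwarzian derivative: its applications for chaotic behavior and new invariant sufficient condition of chaos, arXiv:0706.1709.

\bibitem{KiS} R. Killip and B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, \emph{Ann. of Math.} 158 (2003), 253--321.

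\bibitem{KS} O. Kozlovski and D. Sands, Higher order Schwarzian derivatives in interval dynamics, \emph{Fund. Math.} 206 (2009), 217--239.

\bibitem{La} G. F. Lawler, \emph{Conformally Invariant Processes in the Plane}, Amer. Math. Soc., 2005.

\bibitem{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{MT} J. Milnor and C. Tresser, On entropy and monotonicity for real cubic maps, with an appendix by A. Douady and P. Sentenac, \emph{Comm. Math. Phys.} 209 (2000), 123--178.

\bibitem{Po} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Ru} S. Ruette, \emph{Chaos on the Interval}, Amer. Math. Soc., 2017; arXiv:1504.03001.

\bibitem{Si} D. Singer, Stable orbits and bifurcation of maps of the interval, \emph{SIAM J. Appl. Math.} 35 (1978), 260--267.

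\bibitem{Zh} X. Zhang, Hyperbolicity of the invariant sets for the real polynomial maps, arXiv:1012.4997.

\end{thebibliography}
\end{document}
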